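# Pairing from repulsion in any channel: soft-core interactions are universal in a two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that requiring a pair potential to be repulsive places no restriction on the local equilibrium physics of a two-dimensional Fermi gas. For every smooth, stable, short-range potential $U$, attractive or not, we construct soft-core potentials $V_R$ of range $R$ that are nonnegative, decrease monotonically, and have a nonnegative Fourier transform. We prove that as $R\to\infty$ the two gases have the same free energy, up to an explicit temperature-independent term, and that the relative entropy per area of their Gibbs states vanishes. This holds at every density, temperature and coupling strength. The repulsive gas inherits the pair correlations and the stiffness of the reference gas at every fixed length. A diagrammatic expansion at finite $R$ then gives a chiral superfluid with any prescribed odd angular momentum, including $p_x+ip_y$, at the transition temperature of the corresponding attractive gas. The same expansion solves the disk potential at large $k_FR$, where the sequence of superfluid phases is infinite but $T_c$ falls exponentially with $k_FR$.

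## I. Introduction

A chiral superfluid of spin-polarized fermions is easy to obtain in theory when the particles attract each other. It is much less clear what can be achieved when they repel at every distance. Which pairing channels are then available? Must the transition temperature $T_c$ be lower than that of an attractive gas?

The traditional answer comes from Kohn and Luttinger [1]. Many-body screening produces a weak attraction in high partial waves, and in two dimensions with contact interactions this happens only at third order [2]. Keles, Li and Zhao showed that the shape of the repulsion matters [3,4]. For spinless fermions with the disk potential $V_0\theta(R-r)$, their numerical functional renormalization group found superfluids with angular momentum $\ell=3,5,7,9$, and no $p$-wave phase [4]. They asked which repulsive potential gives the best route to a high $T_c$, and suggested that a sharp edge helps by making the Fourier transform negative in places. They also left open the spin-1/2 case and the question of topological order.

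Later work has found stronger pairing in other settings. Geier, Davydova and Fu obtained chiral $p$-wave pairing from screened Coulomb repulsion in the random phase approximation, without a small parameter [5]. Dong and Lee obtained a controlled expansion using Bloch form factors [6]. On lattices, strong repulsion can bind pairs [7], and Dong has found models in which $T_c$ is proportional to the bandwidth [8]. The controlled results among these rely on orbital or lattice structure, which a uniform gas with a parabolic band lacks.

The main goal of this paper is to answer the design question of Ref. [4] for that uniform gas. **Every smooth, stable, short-range interaction can be imitated, to any accuracy, by a purely repulsive one.** Theorem 1 and Corollary 2 make this precise, and their proofs are rigorous and nonperturbative. We then use perturbation theory, at the usual level of many-body physics, to follow the superfluid transition at finite $R$. We take the superfluidity of attractive gases from BCS theory and published simulations, and do not claim a mathematical proof of long-range order.

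The construction adds to $U$ a broad repulsive hill whose slope overwhelms every attractive force in $U$. Smooth long-range potentials are familiar from the Kac limit of Lebowitz, Penrose and Lieb [9], from which we borrow the strategy of positivity and tiling. There the height of the hill scales as $R^{-2}$ and its force vanishes. Ours must have height $R^2$, so that its force survives, and the usual trial states then fail. We repair them by pinning the center of mass of each tile, in the spirit of multipole cancellation in jellium [10]. The physical idea that a slowly varying force acts mainly on collective modes goes back to Bohm and Pines [11] and underlies local molecular field theory [12]. Approximate similarities between attractive and repulsive classical liquids have also been seen numerically [13]. We know of no earlier version of the theorem below.

## II. Model and bare interaction

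We set $\hbar=k_B=1$ and consider $N$ spinless fermions in a square of side $L$ with Dirichlet walls,

$$H_V=\sum_i\frac{\mathbf p_i^2}{2m}+\sum_{i<j}V(\mathbf x_i-\mathbf x_j).$$

The density of states is $\mathcal N=m/2\pi$. We call a bounded, radial, finite-range potential *purely repulsive* if

$$V(r)\ge0,\qquad V\text{ is nonincreasing in }r,\qquad \hat V(q)\ge0, \tag{1}$$

where the hat denotes the Fourier transform. This is more demanding than the definition in Ref. [4], since the disk violates the last condition. Such a potential has no bound state. Its first-order Cooper coupling,

$$\lambda_\ell[V]=-\mathcal N\int_0^{2\pi}\frac{d\phi}{2\pi}\,\hat V\!\left(2k_F\sin\tfrac\phi2\right)\cos\ell\phi=-\mathcal N\int d^2r\,V(r)J_\ell(k_Fr)^2, \tag{2}$$

is negative, that is repulsive, in every channel.

The reference potential $U\neq0$ is smooth and radial, and its range is our unit of length. We assume only that it is stable: $\sum_{i<j}U(\mathbf x_i-\mathbf x_j)\ge-BN$ for some $B$ and all configurations.

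Fix a smooth, radial, nonincreasing function $\zeta\ge0$, supported in $r\le1/2$, with unit integral. Let $c=\zeta*\zeta$. This function is smooth and supported in $r\le1$. It is nonincreasing, because $\zeta$ is a positive superposition of disks and the overlap of two disks does not grow as they separate. Its transform $\hat c=\hat\zeta^2$ is nonnegative and decays faster than any power, with $\hat c(0)=1$. Finally,

$$\gamma\equiv-c''(0)=\tfrac12\int|\nabla\zeta|^2>0.$$

Our bare interaction is

$$V_R=U+C_R+D_R,\qquad C_R(r)=KR^2c(r/R),\qquad D_R(r)=AR\int_0^1c(\sqrt R\,r/t)\,dt, \tag{3}$$

with $K=2\max|U''|/\gamma$. The hill $C_R$ makes the force repulsive, and the narrow core $D_R$ makes the Fourier transform nonnegative. To fix $A$, choose $q_0$ with $\hat c(q)\ge1/2$ for $q\le q_0$. Since $U$ is smooth, we can choose $A$ so that

$$|\hat U(q)|\le\frac A6\min\{1,(q_0/q)^3\}.$$

If $\hat U\ge0$ already, we take $A=0$.

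Let us check Eq. (1). Choose $s_0\le1$ with $c'(s)\le-\gamma s/2$ for $s\le s_0$, and let $R\ge1/s_0$. For $r\le1$, using $U'(0)=0$,

$$C_R'(r)=KR\,c'(r/R)\le-r\max|U''|\le-|U'(r)|.$$

For $r>1$ the potential $U$ vanishes, and $D_R$ is nonincreasing everywhere. Hence $V_R$ is nonincreasing. It vanishes for $r\ge R$, so it is nonnegative. In momentum space, $\hat C_R(q)=KR^4\hat c(Rq)\ge0$ and

$$\hat D_R(q)=A\int_0^1t^2\,\hat c(tq/\sqrt R)\,dt\ge\frac A6\min\{1,(q_0/q)^3\}.$$

Therefore $\hat V_R\ge0$, and $V_R$ is purely repulsive.

## III. Main results from variational bounds

At temperature $T\ge0$, the free energy $F_V(N,L)$ is the minimum over density matrices $\Gamma$ of

$$\mathcal F_V[\Gamma]=\mathrm{Tr}\,H_V\Gamma-TS(\Gamma).$$

We use the standard thermodynamic limit [14]: for a bounded, stable, finite-range potential, $F_V(N,L)/L^2$ converges to a limit $f_V(n,T)$ whenever $L\to\infty$ and $N/L^2\to n$. The Hartree energy of the hill, with the self-interaction removed, is

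$$e_R(n)=\tfrac12KR^4n^2-\tfrac12KR^2c(0)\,n. \tag{4}$$

**Theorem 1.** *For every $n>0$ and $T\ge0$, the difference*

$$\epsilon_R=f_{V_R}(n,T)-e_R(n)-f_U(n,T)$$

*is nonnegative and tends to zero as $R\to\infty$. More precisely, let $M$ be an integer with $b=\sqrt{M/n}\ge2$. For all sufficiently large $R$,*

$$0\le\epsilon_R\le\left[\frac{F_U(M,b-1)}{b^2}-f_U\right]+O\!\left(\frac1b\right)+O\!\left(\frac{b^6}{R^2}\right), \tag{5}$$

*with constants independent of $M$ and $R$.*

The mechanism is simple. Inside a cluster of $M$ particles much smaller than $R$, the hill is an inverted parabola, $C_R\simeq C_R(0)-\gamma Kr^2/2$. With $\mathbf X=\sum_i\mathbf x_i$,

$$\sum_{i<j}|\mathbf x_i-\mathbf x_j|^2=M\sum_i|\mathbf x_i|^2-|\mathbf X|^2.$$

The first term is a one-body potential, which the surrounding gas cancels. The second confines only the center of mass, and confining one coordinate costs little per particle. The proof makes this quantitative.

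**Proof.** For $L'\ge R$, let $C_R^{L'}$ be the periodization of $C_R$ with period $L'$. Then $C_R^{L'}(0)=C_R(0)$. With $\rho_{\mathbf q}=\sum_ie^{-i\mathbf q\cdot\mathbf x_i}$, Poisson summation gives

$$\sum_{i<j}C_R^{L'}(\mathbf x_i-\mathbf x_j)=\frac1{2L'^2}\sum_{\mathbf q\in(2\pi/L')\mathbb Z^2}\hat C_R(q)|\rho_{\mathbf q}|^2-\frac N2C_R(0). \tag{6}$$

*Lower bound.* Take $L'=L+R$. No particle in the box is then within range of a periodic image, so $C_R^{L'}$ may be replaced by $C_R$. Dropping $D_R$ and all terms with $\mathbf q\ne0$ gives the operator inequality

$$H_{V_R}\ge H_U+E_0,\qquad E_0=\frac{KR^4N^2}{2(L+R)^2}-\frac N2C_R(0). \tag{7}$$

Since $E_0/L^2\to e_R$, we have $\epsilon_R\ge0$.

*Upper bound, step 1: one cell.* Consider $M$ particles in a square of side $b-1$ centered at the origin. There is a finite-rank state $\Gamma$ with

$$\mathcal F_U[\Gamma]\le F_U(M,b-1)+1$$

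in which no two particles come closer than some $r_0\in(0,1)$.

To obtain it, truncate the Gibbs state to finite rank, or take a ground state if $T=0$. Approximate its eigenfunctions in the Sobolev norm by smooth functions that vanish at the walls. Multiply these by a symmetric product of pair cutoffs, each rising linearly in $\ln r$ from $0$ at $r_0$ to $1$ at $\sqrt{r_0}$. In two dimensions the gradient energy of such a cutoff is $O(1/|\ln r_0|)$, so the products converge in the Sobolev norm as $r_0\to0$. Orthonormalize them and keep the weights. The entropy is that of the truncated state, and the energy changes arbitrarily little.

*Step 2: pinning the center of mass.* Let $\chi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\chi(t)=0$ otherwise. Put $\delta=\sqrt b$. For $\mathbf k\in\mathbb Z^2$ define

$$\chi_{\mathbf k}=\chi(X_1/\delta-k_1)\,\chi(X_2/\delta-k_2).$$

These functions are symmetric in the particles and satisfy

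$$\sum_{\mathbf k}\chi_{\mathbf k}^2=1,\qquad\sum_{\mathbf k}\sum_i|\nabla_i\chi_{\mathbf k}|^2=\frac{\pi^2M}{2\delta^2}.$$

Write $\chi_{\mathbf k}\Gamma\chi_{\mathbf k}=p_{\mathbf k}\Gamma_{\mathbf k}$, with $\Gamma_{\mathbf k}$ normalized. The IMS localization formula [15], which is the product rule for gradients summed over $\mathbf k$, gives

$$\sum_{\mathbf k}p_{\mathbf k}\mathrm{Tr}\,H_U\Gamma_{\mathbf k}=\mathrm{Tr}\,H_U\Gamma+\frac{\pi^2M}{4m\delta^2}.$$

For the entropy, write $\Gamma=\sum_{\mathbf k}\Gamma^{1/2}\chi_{\mathbf k}^2\Gamma^{1/2}$. Each term has the same nonzero eigenvalues as $p_{\mathbf k}\Gamma_{\mathbf k}$. The upper bound on the entropy of a mixture [16] therefore gives

$$S(\Gamma)\le\sum_{\mathbf k}p_{\mathbf k}S(\Gamma_{\mathbf k})-\sum_{\mathbf k}p_{\mathbf k}\ln p_{\mathbf k}.$$

Because $|X_1|,|X_2|\le Mb/2$, at most $(Mb/\delta+3)^2$ of the weights are nonzero. Hence for some $\mathbf k$,

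$$\mathcal F_U[\Gamma_{\mathbf k}]\le F_U(M,b-1)+1+\frac{\pi^2M}{4m\delta^2}+2T\ln\!\left(\frac{Mb}\delta+3\right)=F_U(M,b-1)+O(b). \tag{8}$$

In this state $|\mathbf X-\delta\mathbf k|\le\sqrt2\,\delta$ with probability one.

*Step 3: tiling.* Take $L=Jb$ and $N=J^2M$. Divide the box into $J^2$ cells of side $b$, place a copy of $\Gamma_{\mathbf k}$ at the center of each, and antisymmetrize. The copies are separated by corridors of unit width, so $\mathcal F_U$ is additive. Their particle configurations are statistically independent. For $R>r_0^{-2}$, the core $D_R$ has zero expectation.

Since $C_R\le C_R^L$, the energy of the hill is bounded by Eq. (6) with $L'=L$. Let $\sigma_{\mathbf q}=\sum_{i=1}^Me^{-i\mathbf q\cdot\mathbf x_i}$ for one cell. Independence gives

$$\langle|\rho_{\mathbf q}|^2\rangle=|\langle\rho_{\mathbf q}\rangle|^2+J^2\,\mathrm{Var}\,\sigma_{\mathbf q}.$$

The mean $\langle\rho_{\mathbf q}\rangle$ vanishes unless $\mathbf q\in(2\pi/b)\mathbb Z^2$, and its modulus is at most $N$. The term $\mathbf q=0$ and the last term of Eq. (6) together give $e_R$ per area. Using $\hat c(q)=O(q^{-6})$, the other reciprocal lattice vectors contribute at most

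$$\frac{n^2}2KR^4\sum_{\mathbf z\in\mathbb Z^2\setminus\{0\}}\hat c(2\pi R|\mathbf z|/b)=O(b^6/R^2). \tag{9}$$

For the variance, use $|e^{-iz}-1+iz|\le z^2/2$ and $|\mathbf x_i|^2\le b^2/2$. These imply

$$|\sigma_{\mathbf q}-(M-i\delta\,\mathbf q\cdot\mathbf k)|\le\sqrt2\,\delta q+Mb^2q^2/4,$$

and so

$$\mathrm{Var}\,\sigma_{\mathbf q}\le4\delta^2q^2+M^2b^4q^4/8.$$

The moments of the hill are

$$\int\frac{d^2q}{(2\pi)^2}\,\hat C_R\,q^2=2\gamma K,\qquad\int\frac{d^2q}{(2\pi)^2}\,\hat C_R\,q^4=\frac{K\nabla^4c(0)}{R^2}.$$

As $J\to\infty$, the variance therefore contributes an energy per area of at most

$$\frac{4\gamma K\delta^2}{b^2}+\frac{KM^2b^2\,\nabla^4c(0)}{16R^2}=O(1/b)+O(b^6/R^2). \tag{10}$$

Dividing Eq. (8) by $b^2$ and adding Eqs. (9) and (10) proves Eq. (5). Now let $R\to\infty$ and then $M\to\infty$. The bracket in Eq. (5) vanishes because $M/(b-1)^2\to n$. ∎

The proof does not use the absence of spin. It applies unchanged to spin-1/2 fermions with spin-independent $U$ and $V_R$.

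The equivalence extends from the free energy to the states. Let $\Gamma_V$ and $\Gamma_U$ be the Gibbs states for $V_R$ and $U$, or ground states at $T=0$. Let $F_V(P)$ and $F_U(P)$ be the free energies after a number-conserving perturbation $P$ is added to the Hamiltonian. Define

$$\eta_L=F_V(0)-F_U(0)-E_0.$$

Then $\eta_L/L^2\to\epsilon_R$, which Theorem 1 makes arbitrarily small.

**Corollary 2.**

*(a) For $T>0$, the relative entropy satisfies $T\,S(\Gamma_V\Vert\Gamma_U)\le\eta_L$.*

*(b) For every $P$ for which the free energies are finite,*

$$F_V(P)-F_V(0)\ge F_U(P)-F_U(0)-\eta_L. \tag{11}$$

*(c) Let $P$ be an extensive observable for which $f(h)=\lim F_U(hP)/L^2$ exists near $h=0$. As $L\to\infty$ and then $R\to\infty$, all limit points of $\langle P\rangle_V/L^2$ lie between the one-sided derivatives of $f$ at zero. If $f$ is differentiable there, $\langle P\rangle_V/L^2$ and $\langle P\rangle_U/L^2$ have the same limit.*

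**Proof.** By Eq. (7),

$$T\,S(\Gamma_V\Vert\Gamma_U)=\mathcal F_U[\Gamma_V]-F_U(0)\le F_V(0)-E_0-F_U(0),$$

which is (a). Adding $P$ to both sides of Eq. (7) gives $F_V(P)\ge F_U(P)+E_0$, which is (b).

For (c) we follow Griffiths [17]. The variational principle gives $F_V(hP)\le F_V(0)+h\langle P\rangle_V$. Combined with (b), for either sign of $h$,

$$h\langle P\rangle_V\ge F_U(hP)-F_U(0)-\eta_L.$$

Divide by $hL^2$ and take $L\to\infty$, then $R\to\infty$, then $h\to0^\pm$. The same inequality without $\eta_L$ holds for $\langle P\rangle_U$. ∎

Two choices of $P$ bear on superfluidity. Let $\mathcal B(\mathbf y)$ annihilate a localized pair of any chosen symmetry at $\mathbf y$, and take

$$P=\int d^2y\,\big[\mathcal B^\dagger(\mathbf y+\mathbf x)\mathcal B(\mathbf y)+\text{h.c.}\big].$$

Part (c) transfers the pair correlation at every fixed separation $\mathbf x$, however large. Next let $P$ be the coupling to a transverse vector potential of fixed wavelength and amplitude. Part (b) says that, in the limit, the repulsive gas is at least as stiff as the reference gas.

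We can now choose the channel. For odd $\ell$, let $\mathcal T_\ell$ be the Chebyshev polynomial, take $k_F=1/3$, and set

$$U_\ell=u\left[1-\mathcal T_\ell\!\left(1+\frac{\nabla^2}{2k_F^2}\right)\right]c,\qquad u>0. \tag{12}$$

Its transform is $u[1-\mathcal T_\ell(1-q^2/2k_F^2)]\,\hat c(q)$. This is nonnegative, because $\mathcal T_\ell(z)\le1$ for $z\le1$ when $\ell$ is odd. Hence $U_\ell$ is stable, with $B=U_\ell(0)/2$, and no core $D_R$ is needed.

On the Fermi surface the square bracket equals $1-\cos\ell\phi$. Since $1-J_0(x)\le x^2/4$, we also have $0\le1-\hat c(q)\le k_F^2$ for $q\le2k_F$. Equation (2) then gives, for odd $j$,

$$\lambda_\ell[U_\ell]\ge\tfrac7{18}\mathcal Nu,\qquad|\lambda_j[U_\ell]|\le\tfrac2{18}\mathcal Nu\quad(j\ne\ell). \tag{13}$$

For small $u$ the reference gas is therefore a BCS superfluid in channel $\ell$, with $T_c\sim E_Fe^{-1/\lambda_\ell}$ [18]. The quartic Ginzburg–Landau term, proportional to the angular average of $|\Delta|^4$, selects $\Delta\propto e^{\pm i\ell\phi}$. This state has Chern number $\pm\ell$, and its vortices carry Majorana modes because $\ell$ is odd [19]. For $\ell=1$, the purely repulsive partner is simply

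$$V_R(r)=KR^2c(r/R)-\frac u{2k_F^2}\nabla^2c(r). \tag{14}$$

## IV. Insights from perturbation theory

Section III takes $R\to\infty$ at a fixed observation length. We now examine the transition at large but finite $R$. The arguments in this section are asymptotic expansions rather than rigorous bounds.

Consider $V_R=U_\ell+C_R$ with small $u$. The Kohn–Luttinger series in the bare potential is useless here, since $\mathcal N\hat C_R(0)\propto R^4$. We instead decouple $C_R$ with a scalar field $\Phi$ and sum the particle-hole bubbles. For $q\ll k_F$, its propagator at Matsubara frequency $\omega$ is

$$W=\frac1{\hat C_R^{-1}+\Pi},\qquad\Pi=\mathcal N\left[1-\frac1{\sqrt{1+s^2}}\right],\qquad s=\frac{v_Fq}{|\omega|}.$$

The denominator is positive, so there is no density-wave instability. Concavity in $s^2$ gives

$$\Pi\ge(1-2^{-1/2})\,\mathcal N\min\{1,s^2\}. \tag{15}$$

Screening fails at high frequency, where $W$ approaches the large bare value. That part of $\Phi$ can be removed by a gauge transformation, as in Ref. [20]. Write $\psi=e^{-i\vartheta}\tilde\psi$, where $\partial_\tau\vartheta$ is the part of $\Phi$ with $|\omega|>v_Fq$. These modes now couple through the vector potential $\nabla\vartheta$, with a vertex $\mathbf v\cdot\mathbf q/\omega$ of modulus at most $s$ on the Fermi surface.

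The interaction between two $\tilde\psi$ particles thus has magnitude at most $W\min\{1,s^2\}$. By Eq. (15), at every frequency,

$$\mathcal NW\min\{1,s^2\}\le\min\{\mathcal N\hat C_R(q),\,3.5\}. \tag{16}$$

This is bounded and confined to small angles. Because $\hat c$ decays faster than any power, its Fermi-surface average obeys

$$\alpha_R\equiv\int_0^{2\pi}\frac{d\phi}{2\pi}\min\left\{\mathcal N\hat C_R\!\left(2k_F\sin\tfrac\phi2\right),3.5\right\}=O(R^{-1+\nu})$$

for every $\nu>0$. The diamagnetic vertex is also small. Integrating over frequency with Eq. (15) gives

$$\langle(\nabla\vartheta)^2\rangle\lesssim\int d^2q\,\frac q{v_F}\sqrt{\frac{\hat C_R(q)}{\mathcal N}}=O(1/R).$$

We have thus reached an ordinary forward-scattering expansion. Each screened line costs a factor $\alpha_R$ or $1/R$, and fermion loops with more than two such legs are suppressed by the usual loop cancellation [21]. The hill changes the Cooper couplings and the quasiparticle parameters of $\tilde\psi$ by $O(\alpha_R)$. Consequently

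$$\ln\frac{T_c[V_R]}{T_c[U_\ell]}=O\!\left(\frac{R^{-1+\nu}}{\lambda_\ell^2}\right), \tag{17}$$

and the ordering of channels in Eq. (13) survives. A purely repulsive gas of finite range is a chiral superfluid in any chosen odd channel, including the $p$-wave channel absent from Ref. [4]. The required range grows only as a power of $1/\lambda_\ell$.

The hill does leave one large effect. The same frequency integral gives $\langle\vartheta^2\rangle=O(R)$, so the pair amplitude at distances beyond $R$ carries a Debye–Waller factor $e^{-O(R)}$. This factor is nonzero at finite $R$, and it cancels from the currents, the stiffness and $T_c$. At a fixed separation $x$, the phase variance is only $O(x^2/R)$, in agreement with Corollary 2.

The reference gas need not be weakly paired. For spin-1/2 fermions, the stable potential $-u\nabla^2c$ has zero integral and hence a shallow bound state in two dimensions [22]. At low density it realizes the BCS–BEC crossover, where Monte Carlo calculations find a transition temperature of order $0.1E_F$ [23]. Corollary 2 transfers the stiffness at every fixed length. At longer distances the hill couples only to the density, reducing the compressibility while leaving the logarithmic interaction of vortices intact. The Kosterlitz–Thouless flow [24] then indicates a transition of order $0.1E_F$ for a purely repulsive, spin-independent potential. This last step is a renormalization-group inference.

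Finally, the forward-scattering expansion extends the phase diagram of Ref. [4] beyond its numerical window. For the disk, with $g=2\pi R^2V_0\mathcal N$,

$$\mathcal N\hat V(q)=y(qR),\qquad y(x)=g\,\frac{J_1(x)}x.$$

Fix $g$ below the density-wave threshold $g_c\simeq15.1$, so that $1+y>0$. The expansion parameter is now $1/k_FR$. At leading order, $\mathcal N\hat V$ in Eq. (2) is replaced by the static screened value $y/(1+y)$, which is $O(x^{-3/2})$ at large $x$. Substituting $x=k_FR\,\phi$ and using dominated convergence gives, uniformly in $\ell$,

$$\lambda_\ell=-\frac{w(\ell/k_FR)+o(1)}{k_FR},\qquad w(z)=\frac1\pi\int_0^\infty\frac{y(x)}{1+y(x)}\cos zx\,dx. \tag{18}$$

The same transform of $y$ is $w_1(z)=(g/\pi)\sqrt{1-z^2}$ for $|z|<1$ and zero otherwise. Therefore

$$w+w*w_1=w_1. \tag{19}$$

Suppose that $w\ge0$ everywhere. For $|z|>1$, both terms on the left of Eq. (19) must then vanish. The vanishing of the convolution forces $w=0$ on $(z-1,z+1)$. By continuity $w\equiv0$, which contradicts Eq. (19). Hence $w$ has a negative minimum for **every** $0<g<g_c$, and

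$$\ln\frac{E_F}{T_c}\simeq\frac{k_FR}{|\min w|}. \tag{20}$$

For small $g$, we have $w=w_1-w_1*w_1+O(g^3)$ uniformly in $z$. The first term dominates for $|z|<1$, while $w_1*w_1$ decreases with $|z|$. The minimum thus approaches $z=1$, where

$$|\min w|\simeq\frac{g^2}{\pi^2}\int_0^1\sqrt{(1-t^2)(2t-t^2)}\,dt\simeq0.059\,g^2.$$

Pairs form at the rim of the disk, with $\ell\simeq k_FR$, so the sequence $\ell=3,5,7,9$ has no last member. However, $\ln(E_F/T_c)\simeq17\,k_FR/g^2$ grows with the range. The disk draws all its glue from a shrinking window of scattering angles. In Eq. (3), that window only hides the repulsion, and the glue acts around the whole Fermi surface.

## V. Summary and Outlook

We have proved that purely repulsive potentials reproduce the free energy and local equilibrium physics of every smooth, stable, short-range interaction. Combined with standard many-body theory, this answers the design question of Ref. [4]: the best repulsive potentials do as well as the best attractive ones. They give topological superfluids in every odd channel, and the construction covers spin-1/2 fermions too.

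Neither a sharp edge nor a negative Fourier component is needed. In fact, $V_R(R\mathbf x)/KR^2$ converges uniformly to the same profile $c(\mathbf x)$ for every $U$. All of these different phases therefore arise from potentials arbitrarily close to a single normalized shape.

The price is a potential whose height grows as $R^2$ and whose short-distance structure must be set accurately. We do not propose it for present experiments. It remains open how large $T_c$ can be when the height of the potential is limited, and whether a comparable equivalence holds for real-time dynamics.
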